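\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\GCBA}{\operatorname{GCBA}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Book}{\mathcal{B}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]

\begin{document}

\title[Local structure along singular sets]
{Local structure of spaces with an upper curvature bound along their singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the local geometry at all wall points of locally compact, geodesically complete spaces with an upper curvature bound. Near such a point the space is almost isometric to a union of Euclidean sheets glued along convex sets. In arbitrary codimension, we prove that the space is locally homeomorphic to its tangent space at a dense set of singular points. From codimension five on, this homeomorphism cannot in general be made bi-Lipschitz.
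\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

A $\GCBA$ space is a separable, locally compact, locally geodesically complete metric space that is locally $\CAT(\kappa)$ for some $\kappa$. The basic theory is due to Lytchak and Nagano \cite{LN1,LN2}. Our notation follows \cite{N}.

Let $X$ be a $\GCBA$ space. We write $\Sigma_xX$ for the space of directions at $x$, and $T_xX=C_0(\Sigma_xX)$ for its Euclidean cone, the tangent space. We write $X^n$ for the set of points with $\dim T_xX=n$, and $S(U)$ for the set of non-manifold points in an open set $U$. A point is \emph{$m$-regular} if its tangent space splits off $\R^m$. Let $T_l^1$ be the cone over $l$ points. The \emph{wall set} $W_n(X^n)$ consists of the points whose tangent space is $\R^{n-1}\times T_l^1$ for some $l\ge3$.

Nagano \cite[Theorem 1.1]{N} proved that every wall point $x$ is a limit of wall points $x_0$ having neighborhoods homeomorphic to $\R^{n-1}\times T_{l_0}^1$. This leaves the following questions; for the last two, see \cite[Remark 9.3 and Problem 1.1]{N}.

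\begin{prob}\label{prob}
(1) What is the structure of $X$ at the given wall point $x$? (2) Are there bi-Lipschitz charts? (3) What happens in higher codimension?
\end{prob}

In dimension two, Nagano, Shioya and Yamaguchi \cite{NSY1,NSY2} described small balls as finite unions of Lipschitz disks, and the singular set as a locally finite union of Lipschitz curves. Their work answers these questions for $n=2$. In higher codimension, Fujioka \cite{F} studied the set $S(X)$ under an additional assumption, which we recall below. We treat Problem \ref{prob} in all dimensions and without additional assumptions.

\subsection{Wall singularity}

Let $n\ge2$, and let $D\subset\R^{n-1}$ be a closed ball centered at $0$. A \emph{binding of order $l$} is a family $h$ of Lipschitz functions $h_{ij}=h_{ji}\colon D\to\R$, indexed by distinct $i,j\in\{1,\dots,l-1\}$, such that
\[
h_{ij}(0)=0,\qquad h_{ik}\ge\min\{h_{ij},h_{jk}\}.
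\]
Take $l-1$ copies of $D\times\R$, called \emph{sheets}, and glue the $i$-th to the $j$-th along $\{(u,t)\mid t\le h_{ij}(u)\}$. We call the resulting length space the \emph{book} $\Book(h)$, and denote its origin by $o$. For instance, $\Book(0)=D\times T_l^1$. We say that $h$ is \emph{concave} if the functions
\[
H_j:=\max_{i<j}h_{ij},\qquad 2\le j\le l-1,
\]
are concave. We say that $h$ is \emph{flat} if every $h_{ij}$ has derivative zero at $0$.

Our first result classifies the germs at wall points up to almost isometry.

\begin{thm}\label{thm:wall}
Let $n\ge2$ and $l\ge3$.
\begin{enumerate}
\item Let $x$ be a point of a $\GCBA$ space $X$ with $T_xX=\R^{n-1}\times T_l^1$. Then there are a flat concave binding $h$ of order $l$ and a homeomorphism $\Phi$ from a neighborhood of $x$ onto a neighborhood of $o=\Phi(x)$ in $\Book(h)$. The bi-Lipschitz constant of $\Phi$ on the $r$-ball around $x$ tends to $1$ as $r\to0$.
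\item Conversely, let $h$ be a flat concave binding of order $l$. Then $\Book(h)$ is $\CAT(0)$, it is $\GCBA$ over the interior of $D$, and $T_o\Book(h)=\R^{n-1}\times T_l^1$.
\end{enumerate}
\end{thm}

\subsection{Relaxed wall singularity}

The next theorem covers the relaxed wall points of \cite[Theorem 1.4]{N}. The $(m,\delta)$-regular points are defined in Section \ref{sec:pre}; they include the $m$-regular points.

\begin{thm}\label{thm:relaxed}
For all $n\ge2$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $X$ be a $\GCBA$ space, and let $x\in X^n$ be $(n-1,\delta)$-regular. Then there are an integer $l\ge2$ and an open neighborhood $U$ of $x$ such that:
\begin{enumerate}
\item $U$ is $(1+\epsilon)$-bi-Lipschitz to a neighborhood of $o$ in a book of order $l$, in which each $h_{ij}$ is a difference of two $\epsilon$-Lipschitz convex functions.
\item $S(U)$ is the union of $l-2$ hypersurfaces through $x$, each $(1+\epsilon)$-bi-Lipschitz to a ball in $\R^{n-1}$. Moreover, $\Haus^{n-1}$-almost every point of $S(U)$ is a wall point.
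\item Each point of an open dense subset of $S(U)$ has a neighborhood $(1+\epsilon)$-bi-Lipschitz to a neighborhood of the origin in $\R^{n-1}\times T_{l_0}^1$, for some $3\le l_0\le l$. If $l=3$, this holds at every point of $S(U)$.
\end{enumerate}
If $x$ is a wall point, then $T_xX=\R^{n-1}\times T_l^1$ with the same $l$.
\end{thm}

\subsection{Singularity of arbitrary codimension}

Nagano's theorem is the case $x\in X^n$, $m=n-1$ of the following result.

\begin{thm}\label{thm:all}
Let $X$ be a $\GCBA$ space, let $x\in S(X)$ be $m$-regular for some $m\ge0$, and let $U$ be an open neighborhood of $x$. Then there are an integer $k\ge m$, a point $x_0\in S(U)$ with $T_{x_0}X=\R^k\times C_0(Z)$ for some $Z$, and an open neighborhood $U_0\subset U$ of $x_0$ such that:
\begin{enumerate}
\item there is a homeomorphism $U_0\to T_{x_0}X$ sending $x_0$ to the origin and $S(U_0)$ onto $\R^k\times\{0\}$;
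\item $S(U_0)$ is bi-Lipschitz to a bounded open subset of $\R^k$, so that $0<\Haus^k(S(U_0))<\infty$.
\end{enumerate}
\end{thm}

Thus $X$ is locally conical along an open dense subset of $S(X)$. We also obtain, in every codimension, the criteria for the size of $S(X)$ given in codimension two by \cite[Theorems 1.2 and 1.3]{N}.

\begin{cor}\label{cor:dim}
Let $X$ be a $\GCBA$ space with $S(X)\ne\emptyset$. Then the following are equal: the topological dimension of $S(X)$; its Hausdorff dimension; the supremum of all $k$ such that $S(X)$ contains a $k$-regular point; and $\sup_{x\in X}\dim S(T_xX)$.
\end{cor}

Fujioka \cite[Theorems 1.6 and 1.9]{F} proved the equality of the two dimensions, and the density of Lipschitz manifold points, for what he calls extremal subsets. He showed that the complement of the set of $n$-manifold points is extremal when the points with $\Sigma_xX\simeq\Sph^{n-1}$ form an open set. He asked whether this assumption is needed \cite[Question 1.5]{F}. The answer is that it cannot be dropped, as we show next.

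\subsection{Sharpness}

\begin{thm}\label{thm:ex}
\begin{enumerate}
\item For each $n\ge2$, the wall points having no neighborhood homeomorphic to any $\R^{n-1}\times T_l^1$ can form a set of positive $\Haus^{n-1}$-measure.
\item For all $k\ge0$ and $c\ge5$ there is a purely $(k+c)$-dimensional, proper, geodesically complete $\CAT(0)$ space $X$ with $S(X)=\R^k$, in which no $x\in S(X)$ has a neighborhood bi-Lipschitz to an open subset of $T_xX$.
\item There is a purely $3$-dimensional, proper, geodesically complete $\CAT(0)$ space whose singular set is not extremal.
\end{enumerate}
\end{thm}

Part (1) is a variant of an example of Kleiner; compare \cite[Example 6.9]{NSY1}. By part (2), the bi-Lipschitz form of Theorem \ref{thm:all}, which holds in codimension one, is false from codimension five on. We do not decide it in codimensions two, three and four.

\subsection{Sketch of the proofs}

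At a wall point we choose a point $q_j$ in each of the $l$ branches. The $j$-th sheet is the set of points that see $q_0$ and $q_j$ in almost opposite directions. Convexity of distance functions shows that each sheet is almost Euclidean. The functions $h_{ij}$ turn out to be differences of minimal values of convex problems. This last step adapts Perelman's argument for DC coordinates, used in \cite[Section 14]{LN1}.

In general codimension, a duality argument and Baire's theorem give a piece of $S(X)$ that is a section of a strainer map. The distance spheres in the fibers need not be manifolds, but the doubles of the annuli between them are. This gives product charts away from $S(X)$. We stretch one chart down to $S(X)$, in the spirit of \cite{Br} and \cite[Essay II]{KS}.

\subsection{Outline of this paper}

Section \ref{sec:pre} lists the results that we quote; no result of \cite{N} is needed. Sections \ref{sec:sheets} and \ref{sec:books} prove Theorems \ref{thm:wall} and \ref{thm:relaxed}. Sections \ref{sec:fibers} and \ref{sec:all} prove Theorem \ref{thm:all} and Corollary \ref{cor:dim}. Section \ref{sec:ex} contains the examples.

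\section{Preliminaries}\label{sec:pre}

\subsection{GCBA spaces}

Open and closed balls are denoted by $U_r(p)$ and $B_r(p)$. The distance function from $p$ is $d_p$, and $p_y'\in\Sigma_yX$ is the direction from $y$ to $p$. We always work in a tiny ball in the sense of \cite{LN1}. There, balls and distance functions are convex, angles are upper semi-continuous, and every direction starts a geodesic of definite length. The derivative of $d_p$ in a direction $v$ at $y$ is $\partial_vd_p=-\cos\angle(v,p_y')$.

The tangent space is the limit of the rescaled spaces. A point of $X^n$ has a neighborhood of dimension $n$, and it is a manifold point if it is $n$-regular \cite[Theorems 1.2 and 1.3]{LN1}. A space with an upper curvature bound is locally geodesically complete if its small punctured balls, or equivalently its spaces of directions, are non-contractible \cite[Lemmas 2.1 and 2.2]{LN2}.

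\subsection{Strainers}

Two tuples $(p_1,\dots,p_k)$ and $(\bar p_1,\dots,\bar p_k)$ are \emph{opposite $(k,\delta)$-strainers} at $y$ if their directions $\xi_i,\bar\xi_i\in\Sigma_yX$ satisfy two conditions. First,
\[
\angle(\xi_i,v)+\angle(v,\bar\xi_i)<\pi+\delta\qquad\text{for all }v\in\Sigma_yX.
\]
Second, any two of these directions with different indices make an angle less than $\pi/2+\delta$. The first condition says that $\bar\xi_i$ is $\delta$-close to every antipode of $\xi_i$ \cite[Lemma 6.3]{LN1}. It implies that the sum of angles above exceeds $\pi-\delta$.

Such a point $y$ is called \emph{$(k,\delta)$-regular}, and $\varphi=(d_{p_1},\dots,d_{p_k})$ is a \emph{$(k,\delta)$-strainer map} near $y$. These conditions are open, also under Gromov--Hausdorff convergence \cite[Section 7]{LN1}. At a $k$-regular point we may choose \emph{exact} strainers, whose directions are $\pm e_1,\dots,\pm e_k$ in the factor $\R^k$. Exact strainers are opposite $(k,\delta)$-strainers for every $\delta$, on a ball depending on $\delta$.

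Suppose the strainers are opposite along a geodesic $yz$. The slopes of $d_{p_i}$ and $d_{\bar p_i}$ along it are non-decreasing, and their sum lies in $[-\delta,\delta]$. Hence every forward direction $v$ of $yz$ satisfies
\begin{equation}\label{eq:slope}
\Bigl|\partial_vd_{p_i}-\frac{d_{p_i}(z)-d_{p_i}(y)}{d(y,z)}\Bigr|\le2\delta.
\end{equation}

For each $n$ there is $\delta_0>0$ such that the following facts hold. Here $\varphi\colon V\to\R^k$ is a $(k,\delta)$-strainer map with $k\ge0$, $\dim V\le n$ and $\delta\le12\delta_0$, and $\Pi_y$ is its fiber through $y$.

\begin{enumerate}
\item[(S1)] There is $C=C(k)$ such that, if the strainers are opposite on $B_{Cr}(y)$, then $\varphi(U_{Cr}(y))\supset U_r(\varphi(y))$, and $\Pi_y\cap U_r(y)$ is contractible in $\Pi_y\cap U_{Cr}(y)$.
\item[(S2)] For $y$ in a compact subset of $V$ and all uniformly small $r$, the set $\Pi_y\cap U_r(y)$ is contractible \cite[Theorem 1.11]{LN1}.
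\item[(S3)] Every point has an open neighborhood on which $\varphi$ is a Hurewicz fibration onto its image. If $\varphi$ is a proper map to an open subset of $\R^k$, then it is a Hurewicz fibration \cite[Theorems 4.5 and 5.1]{LN2}.
\item[(S4)] The map $(\varphi,d_y)$ is a $(k+1,12\delta)$-strainer map near all points of $\Pi_y-\{y\}$ close to $y$ \cite[Proposition 9.4]{LN1}.
\item[(S5)] If $V$ is a homology $n$-manifold, then each fiber $\Pi$ is a homology $(n-k)$-manifold. It is a manifold at each point near which $\varphi$ extends to a $(k+1,12\delta)$-strainer map, and the remaining points form a locally finite set. If $n-k\le3$, then $\Pi$ is a manifold \cite[Corollary 5.2 and Theorem 6.3]{LN2}.
\item[(S6)] The points that are not $(k+1)$-regular form a set of Hausdorff dimension at most $k$. If $V$ is small, then the points of $V$ that are not $(k+1,12\delta)$-regular form a countable union of compact sets on which $\varphi$ is bi-Lipschitz \cite[Theorems 1.6 and 1.9]{LN1}.
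\item[(S7)] A Gromov--Hausdorff limit of tiny balls of fixed radius that are homology $n$-manifolds is a homology $n$-manifold \cite[Lemma 3.3]{LN2}.
\end{enumerate}

Fact (S1) comes from the construction in \cite[Sections 8 and 9]{LN1}. Move a point successively towards $p_i$ or $\bar p_i$, by the error in its $i$-th coordinate. This operation is continuous and halves the total error. Its iteration retracts a ball to a prescribed fiber, with displacement proportional to the initial error. Composing this retraction with the geodesic contraction gives the second claim of (S1).

By (S5) with $k=0$, a $(1,\delta_0)$-regular point of a homology manifold is a manifold point. We also use the following consequence of compactness. If $(\varphi,d_p)$ is a strainer map near a compact set $\{\varphi=u,\ a\le d_p\le b\}$, then it is a proper strainer map over $D'\times(a,b)$ for a small ball $D'$ around $u$.

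\subsection{Geometric topology}

We use three classical results. For their history and the low-dimensional cases, see \cite[Sections 4 and 6]{LN2}.

\begin{enumerate}
\item[(T1)] A Hurewicz fibration between finite-dimensional locally compact ANRs, whose fibers are closed $d$-manifolds, is a fiber bundle \cite[Theorem 4.8]{LN2}.
\item[(T2)] If compact, uniformly locally contractible spaces of bounded dimension converge to such a space $Z$, then they admit $\epsilon$-equivalences to $Z$ with $\epsilon\to0$ \cite{P}. For small $\epsilon$, an $\epsilon$-equivalence from a closed manifold to a given closed manifold of the same dimension is close to a homeomorphism. This is the $\alpha$-approximation theorem \cite[Theorem 4.7]{LN2}.
\item[(T3)] (Edwards, Quinn) A connected ANR homology manifold of dimension at least $5$ is a manifold if it has a manifold point and the disjoint disk property \cite{D,Q}.
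\end{enumerate}

A Hurewicz fibration over a metric space has a lifting function that lifts constant paths to constant paths \cite{H}. Hence short homotopies lift to short homotopies, locally uniformly. Suppose the total space is finite-dimensional, the fibers are locally contractible, and the base is a polyhedron. Then small sets can be pushed into a fiber by short homotopies, so the total space is locally contractible, and hence an ANR.

\section{Sheets around wall points}\label{sec:sheets}

Fix $n\ge2$, and let $\delta$ be small. We write $\varkappa$ for quantities that depend only on $n$ and $\delta$ and tend to $0$ with $\delta$. The notation $A\approx B$ means $|A-B|\le\varkappa$.

Let $x\in X^n$. Let $(p_i)$ and $(\bar p_i)$ be opposite $(n-1,\delta)$-strainers on an open ball $U$ of dimension $n$ around $x$. We translate the strainer map $\varphi$ so that $\varphi(x)=0$.

\subsection{Vertical directions}

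For a direction $v$ at a point of $U$, put
\[
a(v):=\partial_v\varphi\in\R^{n-1},\qquad b(v):=\sqrt{\max\{0,1-|a(v)|^2\}}.
\]
We call $v$ \emph{vertical} if $a(v)\approx0$.

\begin{lem}\label{lem:inf}
Let $v,w,\zeta,\zeta'$ be directions at a point of $U$, with $\zeta$ and $\zeta'$ vertical.
\begin{enumerate}
\item We have $|a(v)|^2+b(v)^2\approx1$ and $\cos\angle(v,w)\approx\langle a(v),a(w)\rangle\pm b(v)b(w)$ for one of the two signs.
\item If $\angle(\zeta,\zeta')\approx\pi$, then $\min\{\cos\angle(v,\zeta),\cos\angle(v,\zeta')\}\approx-b(v)$.
\item For each unit vector $e\in\R^n$ there is a direction $\xi$ with $(a(\xi),-\cos\angle(\xi,\zeta))\approx e$.
\item If $|a(v)|\le1/10$, then $v$ is $1/5$-close to a vertical direction.
\end{enumerate}
\end{lem}

\begin{proof}
If a claim fails, then it fails by a fixed amount along a sequence with $\delta\to0$. The ultralimit of the spaces of directions is a geodesically complete $\CAT(1)$ space. Its geometric dimension is at most $n-1$ \cite[Lemma 11.1]{L}. The limits of the strainer directions are orthogonal and have unique antipodes. By \cite[Corollary 4.4]{L}, the ultralimit is a join $\Sph^{n-2}\ast Z_0$.

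By the dimension bound, distinct points of $Z_0$ are antipodal. If $Z_0$ is non-empty, then it has at least two points, since every point has an antipode. In such a join all four claims hold without error terms, by the formula for the join metric.
\end{proof}

By (1), two directions in $\mathcal V:=\{v\in\Sigma_xX\mid|a(v)|\le1/10\}$ make an angle less than $1/4$ or greater than $\pi-1/4$. The first alternative is an equivalence relation on $\mathcal V$. By compactness it has finitely many classes, say $l$.

If $x$ were isolated in its fiber, then $\varphi$ would be injective near $x$ \cite[Proposition 9.3]{LN1}, contrary to $x\in X^n$. So $\mathcal V\ne\emptyset$ by \eqref{eq:slope}, and $l\ge2$ by (3). Using (4), choose points $q_0,\dots,q_{l-1}$ whose directions at $x$ are vertical and represent the classes.

Apply the upper semi-continuity of angles to $\angle p_iyq_j$ and $\angle\bar p_iyq_j$, whose sum exceeds $\pi-\delta$. After shrinking $U$, we find that every $(q_j)_y'$ with $y\in U$ is vertical. In particular, each angle $\angle q_iyq_j$ is $\approx0$ or $\approx\pi$. Put
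\[
f_j:=d_{q_j}-d_{q_j}(x),\qquad F:=(\varphi,f_0)\colon U\to\R^n.
\]
For distinct $y,z\in U$, let $b(y,z)$ be the value of $b$ at the direction from $y$ to $z$. By \eqref{eq:slope} and Lemma \ref{lem:inf},
\begin{equation}\label{eq:pyth}
\frac{|\varphi(y)-\varphi(z)|^2}{d(y,z)^2}+b(y,z)^2\approx1,
\end{equation}
and all slopes of all $f_j$ along $yz$ are $\approx\pm b(y,z)$. Lemma \ref{lem:inf}(2) and the convexity of $f_j$ give the following.

\begin{lem}\label{lem:mono}
If $\angle q_iyq_j\approx\pi$, then one of $f_i,f_j$ has slope $\approx b(y,z)$ along the whole geodesic from $y$ to $z$.
\end{lem}

\subsection{Construction of sheets}

For $1\le j\le l-1$, put
\[
Y_j:=\{\,y\in U\mid\angle q_0yq_j\ge\pi/2\,\}.
\]
This set is closed in $U$ and contains $x$. The angle $\angle q_0yq_j$ is $\approx\pi$ on $Y_j$ and $\approx0$ elsewhere.

\begin{lem}\label{lem:sheet}
After shrinking $U$, the sets $Y_j$ cover $U$. The map $F$ is a $(1+\varkappa)$-bi-Lipschitz map from each $Y_j$ onto a neighborhood of $0$ in $\R^n$.
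\end{lem}

\begin{proof}
Let $y_\nu\to x$, and extend $q_0y_\nu$ beyond $y_\nu$ by a fixed length to a point $z_\nu$. A subsequence of $z_\nu$ converges to some $z$. The direction $z_x'$ is antipodal to $(q_0)_x'$, so it is vertical and lies in the class of some $(q_j)_x'$ with $j\ne0$. For large $\nu$ we get $\angle z_\nu y_\nu q_j<\pi/2$, and hence $y_\nu\in Y_j$. This proves the first claim.

Let $y,z\in Y_j$ be distinct, and put $b=b(y,z)$. Apply Lemma \ref{lem:mono} at both ends of $yz$. Either $f_0$ has slope $\approx b$ all along $yz$ in one of the two directions, or $f_j$ has slope $\approx b$ in both. In the second case $b\approx0$. In either case $|f_0(y)-f_0(z)|/d(y,z)\approx b$. By \eqref{eq:pyth}, $F|_{Y_j}$ is $(1+\varkappa)$-bi-Lipschitz.

Let $B_R(x)\subset U$, and let $w=(u,t)$ satisfy $|w|\le R/10$. Put $\Lambda:=\{u\}\times(-\infty,t]$, and let $y$ minimize
\[
\Psi:=f_j+4\dist(F,\Lambda)
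\]
on $B_R(x)$. We have $\Psi(x)\le4|w|$. If $d(x,z)=R$, then
\[
\Psi(z)\ge f_j(z)+4\sqrt{|\varphi(z)|^2+\max\{f_0(z),0\}^2}-4|w|.
\]
By Lemma \ref{lem:mono} at $x$, one of $f_0(z)/R$ and $f_j(z)/R$ is $\approx b(x,z)$. In both cases \eqref{eq:pyth} gives $\Psi(z)\ge(1-\varkappa)R-4|w|>4|w|$. Thus $y\in U_R(x)$.

If $F(y)\notin\Lambda$, then Lemma \ref{lem:inf}(3) gives a direction in which $\dist(F,\Lambda)$ has slope $\approx-1$. In that direction $\Psi$ decreases. So $F(y)\in\Lambda$.

Now move from $y$ towards $q_j$. Then $f_j$ has slope $-1$, and the derivative of $F$ is $\approx(0,\pm1)$, with the minus sign if $y\notin Y_j$. If $y\notin Y_j$ or $f_0(y)<t$, then $\dist(F,\Lambda)$ has slope $\approx0$, and $\Psi$ decreases. Therefore $y\in Y_j$ and $F(y)=w$.
\end{proof}

Let $D\subset\R^{n-1}$ be the closed ball of a small radius $\sigma$ around $0$, and put $Q:=D\times[-\sigma,\sigma]$. We denote by $s_j\colon Q\to Y_j$ the inverse of $F|_{Y_j}$.

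\subsection{Intersections of sheets}

\begin{lem}\label{lem:binding}
There is a binding $h$ of order $l$, consisting of $\varkappa$-Lipschitz functions on $D$, such that $s_i(u,t)=s_j(u,t)$ if and only if $t\le h_{ij}(u)$.
\end{lem}

\begin{proof}
Let $\theta$ bound all the error terms obtained so far, and put $\eta:=\sqrt\theta$. Let $y\in Y_i\cap Y_j$ and $z\in Y_i-\{y\}$ satisfy
\[
f_0(y)-f_0(z)\ge\eta\,|\varphi(y)-\varphi(z)|.
\]
By Lemma \ref{lem:sheet}, the left side is at least $\eta\,d(y,z)/2$. So $b:=b(y,z)$ is much larger than $\theta$.

The function $f_0$ does not increase from $y$ to $z$. By Lemma \ref{lem:mono}, both $f_i$ and $f_j$ have slope at least $b-\theta$ all along $yz$. For $v:=y_z'$ we obtain
\begin{equation}\label{eq:both}
\partial_vf_i\le-b+\theta,\qquad\partial_vf_j\le-b+\theta.
\end{equation}
Since $z\in Y_i$, Lemma \ref{lem:mono} gives $\partial_vf_0\ge b-\theta$. Hence $\angle q_0zq_j\ge2b-2\theta>\theta$, which means $z\in Y_j$. Moreover $z\ne x$, since $\angle q_ixq_j\approx\pi$ is incompatible with \eqref{eq:both}.

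Consider the closed set $C:=\{s_i=s_j\}=s_i^{-1}(Y_j)$, which contains $0$. We have shown that if $(u,t)\in C$, then $C$ contains all $(u',t')\in Q$ with $t-t'\ge\eta|u-u'|$. We have also shown that $C$ contains no $(0,t)$ with $t>0$. Thus $C$ is the subgraph of an $\eta$-Lipschitz function $h_{ij}$ with $h_{ij}(0)=0$. The inequality $h_{ik}\ge\min\{h_{ij},h_{jk}\}$ is the transitivity of equality.
\end{proof}

\begin{lem}\label{lem:dc}
Each $h_{ij}$ is a difference of two $\varkappa$-Lipschitz convex functions.
\end{lem}

\begin{proof}
Put $m(u):=s_i(u,h_{ij}(u))\in Y_i\cap Y_j$. This point is a limit of points $z\in Y_i-Y_j$, at which $\angle q_izq_j\approx\pi$. By upper semi-continuity, the directions from $m(u)$ to $q_0,q_i,q_j$ make pairwise angles $\approx\pi$.

For $\lambda\in\{0,1/2\}$, consider the convex function
\[
G_\lambda:=(1+\lambda)f_0+f_i+f_j+\sum_{\nu=1}^{n-1}d_{\bar p_\nu}.
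\]
We claim that $m(u)$ minimizes $G_\lambda$ on the convex set $\{z\in U\mid\varphi(z)\le u\}$, where the inequality is taken coordinatewise.

A direction $v$ from $m(u)$ into this set has $a(v)\le0$. So the last sum has slope at least $|a(v)|-\varkappa$. By Lemma \ref{lem:inf}(2), at least two of $f_0,f_i,f_j$ have slope $\approx b(v)$, and all three slopes are at least $-b(v)-\varkappa$. Therefore
\[
\partial_vG_\lambda\ge b(v)/2+|a(v)|-\varkappa>0.
\]
The claim follows by convexity.

Let $z$ be the point at fraction $\tau$ of the geodesic $m(u)m(u')$. Then $\varphi(z)\le(1-\tau)u+\tau u'$. By the claim, $g_\lambda:=G_\lambda\circ m$ is convex on $D$. Also $h_{ij}=f_0\circ m=2(g_{1/2}-g_0)$.

Finally, $h_{ij}$ is $\varkappa$-Lipschitz. By Lemma \ref{lem:sheet} and \eqref{eq:pyth}, this gives $d(m(u),m(u'))\le(1+\varkappa)|u-u'|$ and $b(m(u),m(u'))\approx0$. Hence $f_0,f_i,f_j$ have slope $\approx0$ along $m(u)m(u')$, and so does each $d_{p_\nu}+d_{\bar p_\nu}$. Thus the convex functions $g_\lambda(u)+\sum_\nu u_\nu$ are $\varkappa$-Lipschitz.
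\end{proof}

\section{Geometric structure of codimension one singularity}\label{sec:books}

\subsection{Books}

The distance in $\Book(h)$ is the infimum of the lengths of finite chains of segments in the sheets. The projection $\pr\colon\Book(h)\to D\times\R$ is $1$-Lipschitz, so the sheets are isometrically embedded. If $\psi$ is $\lambda$-Lipschitz with $\psi(0)=0$, then the \emph{shear} $(u,t)\mapsto(u,t-\psi(u))$ induces a $(1+\lambda)$-bi-Lipschitz map $\Book(h)\to\Book(h-\psi)$.

\begin{lem}\label{lem:chain}
Let a geodesic be covered by $N$ closed sets. Then it can be divided into at most $N$ pieces, each having both endpoints in one of the sets.
\end{lem}

\begin{proof}
One of the sets contains the initial point and some later point. Go to the last point of that set, and repeat. No set is used twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}(2)]
Let $\Book_j$ be the book formed by the first $j$ sheets, and suppose that $\Book_{j-1}$ is $\CAT(0)$. The set $K_j:=\{t\le H_j(u)\}$ is closed and convex in $D\times\R$.

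Define $\iota\colon K_j\to\Book_{j-1}$ by sending $\{t\le h_{ij}(u)\}$ identically into the $i$-th sheet, for each $i<j$. This is consistent by the definition of a binding. The map $\iota$ is $1$-Lipschitz by Lemma \ref{lem:chain}, and $\pr\circ\iota$ is the identity. So $\iota$ is an isometry onto a convex subset. The space $\Book_j$ is obtained by gluing $D\times\R$ to $\Book_{j-1}$ along $\iota$. It is $\CAT(0)$ by Reshetnyak's theorem \cite[II.11.1]{BH}.

Over the interior of $D$, the map $\pr$ retracts each small punctured ball onto a punctured Euclidean ball. This gives local geodesic completeness.

Rescaling by $\lambda$ replaces $h$ by $\lambda h(\cdot/\lambda)$, which tends to $0$ locally uniformly as $\lambda\to\infty$. By Lemma \ref{lem:chain}, distances are realized by chains of at most $l-1$ segments. Hence the rescaled books converge to $\R^{n-1}\times T_l^1$.
\end{proof}

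\subsection{Proof of the wall singularity theorems}

\begin{proof}[Proof of Theorem \ref{thm:relaxed}]
By Lemmas \ref{lem:sheet} and \ref{lem:binding}, the maps $s_j$ define a bijection from $\pr^{-1}(Q)\subset\Book(h)$ onto the neighborhood $F^{-1}(Q)$ of $x$. It is $(1+\varkappa)$-Lipschitz on each sheet, and therefore near $o$. Its inverse is $(1+\varkappa)$-Lipschitz on each $Y_j$, and therefore near $x$ by Lemma \ref{lem:chain}. Let $U$ correspond to the part of the book over $\{|u|<\sigma',\ |t|<\sigma'\}$, for a small $\sigma'$. With Lemma \ref{lem:dc}, this proves (1).

Let $y$ be a point of the book over $(u,t)$. Let $J$ be the set of indices of the sheets containing $y$. Call distinct $i,j\in J$ equivalent if $h_{ij}(u)>t$. Equivalent sheets coincide near $y$. Inequivalent ones satisfy $h_{ij}(u)=t$ and do not coincide near $y$. By invariance of domain, $y$ is singular if and only if $J$ has at least two classes.

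This happens exactly when $y$ lies, for some $j\ge2$, on the graph of $H_j$ in the $j$-th sheet. Indeed, if there are two classes, take for $j$ the least element of a class not containing $\min J$. The converse is immediate. These $l-2$ graphs are the hypersurfaces in (2). By (S6), almost all of their points are $(n-1)$-regular. Being singular, such points are wall points.

Let $D^\ast$ be the set of $u\in D$ at which every difference $h_{ij}-h_{i'j'}$ either is non-zero or vanishes identically nearby. Its complement is a finite union of boundaries of closed sets. So $D^\ast$ is open and dense, and $D^\ast=D$ if $l=3$. The singular points over $D^\ast$ are open and dense in the union of the graphs.

Let $y$ be such a point, and let $J$ have $l_0-1$ classes. Then all $h_{ij}$ with inequivalent $i,j\in J$ agree near $u$. A shear maps a neighborhood of $y$ onto a neighborhood of the origin in $\R^{n-1}\times T_{l_0}^1$. This proves (3).

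If $x$ is a wall point, we use exact strainers. The classes of $\mathcal V$ then correspond to the rays of the tree factor of $T_xX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}(1)]
Choose exact strainers at $x$, and choose the $q_j$ in the directions of the $l$ rays of $T_l^1$. With these fixed points, Section \ref{sec:sheets} applies for every $\delta>0$ on a sufficiently small ball. The germs of $F$, $Y_j$, $h_{ij}$ and $g_\lambda$ do not depend on $\delta$. So the bi-Lipschitz constant of the chart above tends to $1$ at $x$. Moreover, $h_{ij}=\alpha_{ij}-\beta_{ij}$, where $\alpha_{ij}$ and $\beta_{ij}$ are convex, vanish at $0$, and have Lipschitz constants tending to $0$ at $0$.

The function
\[
A_j:=H_j+\sum_{i<j}\beta_{ij}=\max_{i<j}\Bigl(\alpha_{ij}+\sum_{i'<j,\ i'\ne i}\beta_{i'j}\Bigr)
\]
is convex. Put $\psi:=\sum_jA_j$. Then every $H_j-\psi$ is concave, and the Lipschitz constant of $\psi$ tends to $0$ at $0$. So $h-\psi$ is a flat concave binding. Composing the chart with the shear by $\psi$ finishes the proof.
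\end{proof}

\section{Fibers of strainer maps}\label{sec:fibers}

In this section all spaces have dimension at most $n$, and $\delta_0$ is as in Section \ref{sec:pre}.

\subsection{Images of singular sets}

\begin{lem}\label{lem:shift}
Let $Y$ be a finite-dimensional, locally compact, separable metric space. Let $q\colon Y\to I$ be a Hurewicz fibration over an open interval, with locally contractible fibers $Y_t$. Then for $y\in Y_t$,
\[
H_j(Y,Y-\{y\})\cong H_{j-1}(Y_t,Y_t-\{y\}).
\]
\end{lem}

\begin{proof}
The sets $Y_+:=\{q\ge t\}$, $Y_-:=\{q\le t\}$ and $Y_t$ are closed ANRs. By homotopy lifting, $Y_\pm$ can be deformed within itself instantly off $Y_t$. Hence $H_\ast(Y_\pm,Y_\pm-\{y\})=0$. Now apply the Mayer--Vietoris sequence.
\end{proof}

\begin{prop}\label{prop:interior}
Let $\varphi\colon V\to\R^k$ be a $(k,\delta_0)$-strainer map with $k\ge1$. If $S(V)$ is non-empty, then $\varphi(S(V))$ has non-empty interior.
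\end{prop}

\begin{proof}
Suppose that the interior is empty. Fix $y\in V$. Let $t$ be so small that (S2) and (S4) apply near $y$ up to radius $3t$. Put $L:=\Pi_y\cap\{d_y=t\}$; we read $\emptyset$ as $\Sph^{-1}$.

By (S3), $d_y$ fibers the punctured ball in $\Pi_y$ over $(0,3t)$. So this punctured ball is homotopy equivalent to $L$, while the ball itself is contractible. By (S3), Lemma \ref{lem:shift} applies to the coordinates of $\varphi$, one at a time. We obtain
\begin{equation}\label{eq:local}
H_j(X,X-\{y\})\cong\tilde H_{j-k-1}(L).
\end{equation}

The map $(\varphi,d_y)$ is a proper Hurewicz fibration over $D'\times(t/3,2t)$, for a small ball $D'$ around $\varphi(y)$. For $u\in D'$, put
\[
P_u:=\varphi^{-1}(u)\cap B_t(y),\qquad L_u:=\varphi^{-1}(u)\cap\{d_y=t\}.
\]
Then $L_u\simeq L$. The inclusions of $\varphi^{-1}(u)\cap B_{t/2}(y)$ into $P_u$ and into $P_u-L_u$ are homotopy equivalences. If $D'$ is small, they factor through a ball of radius $3t/4$ in $\varphi^{-1}(u)$, centered near $y$. By (S2), both $P_u$ and $P_u-L_u$ are contractible.

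Now let $u\notin\varphi(S(V))$. Then $P_u-L_u$ lies in one component of $V-S(V)$, of some dimension $n'$. It is a homology $(n'-k)$-manifold by (S5). Poincar\'e duality gives
\[
\tilde H^{j-1}(L_u)\cong H_c^j(P_u-L_u)\cong H_{n'-k-j}(P_u-L_u).
\]
So $L$ has the homology of $\Sph^{n'-k-1}$. In particular, $n'=n(y)$ does not depend on $u$. By \eqref{eq:local}, $X$ has the local homology of $\R^{n(y)}$ at $y$.

We have also seen that all points $z$ near $y$ with $\varphi(z)\notin\varphi(S(V))$ are $n(y)$-manifold points. Such points are dense, since $\varphi$ is open. Hence $n(y)$ is locally constant, and each component of $V$ is a homology manifold. All its points are $(1,\delta_0)$-regular, so $S(V)=\emptyset$ by (S5).
\end{proof}

\subsection{Product charts}

Let $N$ be an open subset of $X$ without singular points. Let $(\varphi,f)\colon N\to D\times J$ be a proper $(k+1,\delta_0)$-strainer map, where $D\subset\R^k$ is an open ball and $J$ is an open interval. We treat the finitely many components of $N$ separately, and denote by $d$ the dimension of the fibers.

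Put $\Sph^1=\R/8\mathbb Z$. Let $\omega\colon\Sph^1\to[-2,2]$ be given by $\omega(\sigma)=\sigma$ on $[-2,2]$ and $\omega(\sigma)=4-\sigma$ on $[2,6]$. Fix $t\in J$. For $u\in D$ and small $|\eta|$, put
\[
Y(u,\eta):=\{\,(\sigma,y)\in\Sph^1\times N\mid\varphi(y)=u,\ f(y)=t+\eta\,\omega(\sigma)\,\}.
\]
For $\eta\ne0$, this is the double of an annulus in a fiber of $\varphi$. For $\eta=0$, it is the product of a circle and a fiber of $(\varphi,f)$.

\begin{lem}\label{lem:double}
$Y(u,\eta)$ is a closed $(d+1)$-manifold.
\end{lem}

\begin{proof}
The projection $q\colon Y=Y(u,\eta)\to\Sph^1$ is a pull-back of a Hurewicz fibration. If $d\le3$, its fibers are manifolds by (S5), and (T1) applies.

Let $d\ge4$. By (S5), the fibers are homology manifolds with finitely many singular points. These points do not separate locally. So maps of graphs into a fiber can be approximated by maps into its manifold part with disjoint images. By Lemma \ref{lem:shift}, $Y$ is an ANR homology manifold, and it has manifold points in each component, as the two cases below show.

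By (T3) and general position in manifolds, it suffices to approximate any two maps $g_1,g_2$ from the disk to $Y$ by maps whose images meet only in manifold points. The arguments are of a standard type; compare \cite[Section 26]{D}.

\emph{Case} 1: $\eta=0$. Then $Y=\Sph^1\times L$, and $L$ is a manifold outside a finite set $E$. Triangulate the disk finely, and move the $L$-component of $g_i$ off $E$ on the $1$-skeleton. Now $g_i^{-1}(\Sph^1\times E)$ is a compact subset of the union of the open triangles. Change the $\Sph^1$-component slightly, making it constant on the part of this subset in each triangle. Use different constants for $g_1$ and $g_2$. The images then do not meet in $\Sph^1\times E$.

\emph{Case} 2: $\eta\ne0$. Then $Y-q^{-1}(\{\pm2\})$ consists of two copies of an open subset of $\varphi^{-1}(u)$. It is a manifold by (S5). Lifting a short homotopy, we make $q\circ g_i$ piecewise linear, with no vertex mapped to $\pm2$. Then $\Gamma_i:=(q\circ g_i)^{-1}(\{\pm2\})$ is a graph.

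Perturb the maps $g_i|_{\Gamma_i}$ inside the two fibers so that their images become disjoint. Extend these perturbations to the disk. Then restore the maps $q\circ g_i$ by lifting a short homotopy, which is stationary on $\Gamma_i$. The images now do not meet in $q^{-1}(\{\pm2\})$.
\end{proof}

\begin{prop}\label{prop:chart}
Let $L$ be the fiber of $(\varphi,f)$ over $(u_0,t)$. For all sufficiently small $\eta>0$ there are a ball $D'$ around $u_0$ and an open embedding $e\colon D'\times L\times(-1,1)\to N$ such that
\[
\varphi(e(u,z,\sigma))=u,\qquad|f(e(u,z,\sigma))-t-\eta\sigma|<\eta/100.
\]
The image of $e$ contains $\{\varphi\in D',\ |f-t|\le9\eta/10\}$.
\end{prop}

\begin{proof}
The disjoint union of the spaces $Y(u,\eta)$, topologized as a pull-back, is a Hurewicz fibration over the parameters $(u,\eta)$. Its total space is an ANR. By Lemma \ref{lem:double} and (T1), it is a fiber bundle.

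Choose a trivialization near $(u_0,0)$ that is the identity on $Y(u_0,0)=\Sph^1\times L$. For parameters close to $(u_0,0)$, it changes the coordinate $\sigma$ by less than $1/100$. For $\eta>0$, the projection to $N$ identifies the part $|\sigma|<2$ of $Y(u,\eta)$ with $\{\varphi=u,\ |f-t|<2\eta\}$. Restricting the trivialization to $|\sigma|<1$ gives $e$.
\end{proof}

\section{Geometric structure of singularity of arbitrary codimension}\label{sec:all}

We again work in dimension at most $n$, and use the notation $\varkappa$ and $\approx$ of Section \ref{sec:sheets}.

\subsection{Uniformly conical points}

Given $\delta>0$, let $\mu\in(0,\delta)$ be small. We call a point $p$ \emph{$r$-conical} if the following holds whenever $t:=d(p,y)\in(0,r)$:
\[
d(y,y_i)<(1+\mu)t\ \text{ and }\ d(p,y_i)>(2-\mu)t\ \text{ for }i=1,2
\quad\Longrightarrow\quad d(y_1,y_2)\le\delta t.
\]
The set of $r$-conical points is closed. At the vertex $p$ of a Euclidean cone, the hypotheses force $y_i$ to be within $O(\sqrt\mu)\,t$ of the point $2y$. We fix $\mu=\mu(\delta)$ accordingly. By convergence to the tangent space, every point is then $r$-conical for some $r>0$.

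\begin{lem}\label{lem:extend}
Let $p$ be $r$-conical, and let $t=d(p,y)\in(0,r/2)$. Suppose that $(p_i)$ and $(\bar p_i)$ are opposite $(k,\delta)$-strainers on $U_{3t}(p)$, and that $|\varphi(y)-\varphi(p)|\le\delta t$. Let $y$ be the midpoint of a geodesic $p\bar p$. Then $(p_1,\dots,p_k,p)$ and $(\bar p_1,\dots,\bar p_k,\bar p)$ are opposite $(k+1,\varkappa)$-strainers on $U_{\mu t/10}(y)$.
\end{lem}

\begin{proof}
Let $z\in U_{\mu t/10}(y)$, and let $w$ be an antipode of $p_z'$. Extend $pz$ in the direction $w$ to a geodesic $pz'$ with midpoint $z$. The conical condition at $z$ applies to $\bar p$ and $z'$. So $d(\bar p,z')\le\delta\,d(p,z)$, and $\angle(\bar p_z',w)\approx0$ by comparison. This is the first strainer condition for $p$ and $\bar p$.

By \eqref{eq:slope}, the direction $p_z'$ makes an angle $\approx\pi/2$ with each $(p_i)_z'$. The remaining angles are then $\approx\pi/2$ by the first strainer condition.
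\end{proof}

We now fix $\delta$ so small that $12\delta\le\delta_0$, and that $\varkappa\le\delta_0$ in Lemma \ref{lem:extend}.

\subsection{Cone neighborhoods}

\begin{prop}\label{prop:cone}
Let $\varphi$ be a $(k,\delta)$-strainer map near $x_0\in S(X)$. Suppose that $\varphi$ maps a neighborhood of $x_0$ in $S(X)$ homeomorphically onto a ball around $u_0=\varphi(x_0)$. Suppose also that this neighborhood consists of $r$-conical points. Put $L_t:=\Pi_{x_0}\cap\{d_{x_0}=t\}$.

Then for every small $t>0$ there is a homeomorphism from an open neighborhood $U_0$ of $x_0$ onto $\R^k\times C_0(L_t)$. It sends $x_0$ to the origin and $S(U_0)$ onto $\R^k\times\{0\}$, and $U_0\subset U_{3t}(x_0)$.
\end{prop}

\begin{proof}
Let $s$ be the inverse of $\varphi|_{S(X)}$ near $u_0$, and put $\rho(y):=d(y,s(\varphi(y)))$. For a small $r_1>0$ and a small closed ball $D_0$ around $u_0$, put
\[
M:=\{\,y\mid\varphi(y)\in D_0,\ 0<\rho(y)<r_1\,\}.
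\]
This set has no singular points. Let $u\in D_0$ and $0<a<b<r_1$. By Lemma \ref{lem:extend}, $(\varphi,d_{s(u)})$ is a proper $(k+1,\delta_0)$-strainer map over $D'\times(a,b)$, for a small ball $D'$ around $u$. There $|d_{s(u)}-\rho|$ is as small as we wish, so the domain has no singular points.

Fix $t<r_1$. Apply Proposition \ref{prop:chart} to $f=d_{x_0}$ at $(u_0,t)$, obtaining $\eta$ and $e$. Shrink $D_0$ so that $D_0\subset D'$ and $|f-\rho|<\eta/100$ on $M$. By a \emph{move} we mean a homeomorphism of $M$ that preserves $\varphi$ and has compact support.

\emph{Step} 1. Let $u\in D_0$ and $0<a'<a<b<c<r_1$. We claim that over a neighborhood of $u$ there is a $\varphi$-preserving isotopy $g_\tau$, starting at the identity and supported in $\{a'<\rho<c\}$, such that $g_1(\{\rho>b\})\supset\{\rho\ge a\}$.

Apply Proposition \ref{prop:chart} to $f_u=d_{s(u)}$ at a level $t'\in(a',c)$, with a small width $\eta'$. In this chart, take a compactly supported isotopy of $(-1,1)$ that moves $1/2$ to $-1/2$. It induces an isotopy supported in $\{|f_u-t'|<\eta'\}$. Its final map sends $\{f_u>t'+\eta'/4\}$ onto a set containing $\{f_u\ge t'-\eta'/4\}$.

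Finitely many intervals $(t'-\eta'/4,t'+\eta'/4)$ cover a neighborhood of $[a,b]$. Compose the isotopies along an overlapping chain of these intervals, from top to bottom. Since $f_u$ is close to $\rho$ over a small neighborhood of $u$, the claim follows.

\emph{Step} 2. Let $0<a<b<c<r_1$. We claim that there is a move $g$ fixing $\{\rho\ge c\}$ pointwise, with $g(\{\rho>b\})\supset\{\rho\ge a\}$.

Choose numbers
\[
0<a_{-1}<a_0<\dots<a_k=a<b=b_0<\dots<b_{k+1}=c.
\]
Apply Step 1 to the quadruples $(a_{i-1},a_i,b_i,b_{i+1})$, for $0\le i\le k$ and all $u\in D_0$. Since $\dim D_0=k$, we can cover $D_0$ by sets $K_0,\dots,K_k$, each a finite disjoint union of arbitrarily small compact sets.

Near each piece of $K_i$, take the isotopy for the $i$-th quadruple, and cut off its time parameter by a function of $\varphi$. This gives a move $g_i$, supported in $\{a_{i-1}<\rho<b_{i+1}\}$, such that $g_i(\{\rho>b_i\})\supset\{\rho\ge a_i\}$ over $K_i$.

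For $j<i$, the move $g_j$ fixes $\{\rho>b_i\}$. For $j>i$, it preserves $\{\rho\ge a_i\}$. So $g:=g_k\circ\dots\circ g_0$ has the required property over each $K_i$.

\emph{Step} 3. For $|\sigma|\le1/4$, define a closed subset of $M$ by
\[
P_\sigma:=e(D_0\times L_t\times[\sigma,1))\cup\{\rho\ge t+\eta/2\}.
\]
We claim that for $\sigma'<\sigma$ and $a>0$ there is a move fixing $P_\sigma$ pointwise and sending $P_{\sigma'}$ onto a set containing $\{\rho\ge a\}$.

For $(\sigma',\sigma)=(-1/4,1/4)$ this follows from Step 2, because $P_{1/4}\subset\{\rho\ge t+\eta/5\}$ and $P_{-1/4}\supset\{\rho>t\}$. Any other pair is carried to this one by a move of the last coordinate of $e$. Conjugating by this move proves the claim, since the move preserves $\{\rho\ge a\}$ for small $a$.

Let $\sigma_j$ decrease from $\sigma_0=1/4$ to $0$. By the claim, we find moves $G_j$ inductively, with $G_0$ the identity, such that
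\[
G_{j+1}=G_j\ \text{ on }P_{\sigma_j},\qquad G_{j+1}(P_{\sigma_{j+1}})\supset\{\rho\ge2^{-j}t\}.
\]
They define a $\varphi$-preserving homeomorphism $G\colon\bigcup_jP_{\sigma_j}\to M$, which is the identity on $P_{1/4}$. Hence
\[
G\circ e\colon D_0\times L_t\times(0,1/4)\to M-P_{1/4}
\]
is a homeomorphism. Under it, $\rho\to0$ if and only if $\sigma\to0$, uniformly. It therefore extends by $s$ over the cone points. Restricting to the interior of $D_0$ proves the proposition.
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $U$ lies in a tiny ball of dimension $n$. Let $k\ge m$ be the largest integer such that $S(U)$ contains a $k$-regular point. By (S6), $\Haus^{k+1}(S(U))=0$. Strainer maps are Lipschitz, so Proposition \ref{prop:interior} shows that
\begin{equation}\label{eq:max}
\text{no point of $S(U)$ is $(k+1,\delta_0)$-regular.}
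\end{equation}

Take a $(k,\delta)$-strainer map $\varphi_0$ near a $k$-regular point of $S(U)$. By (S6) and \eqref{eq:max}, the singular set nearby is covered by countably many compact sets on which $\varphi_0$ is bi-Lipschitz. It is also covered by the closed sets of $1/j$-conical points. Baire's theorem gives an open set $V\subset U$ and $r>0$ such that $S(V)$ is non-empty, consists of $r$-conical points, and is embedded by $\varphi_0$ in a bi-Lipschitz way.

If $k=0$, then $S(V)$ is a single point $x_0$. If $k\ge1$, then $\varphi_0(S(V))$ contains an open ball by Proposition \ref{prop:interior}. By (S6), the preimage of this ball in $S(V)$ contains a $k$-regular point $x_0$. In both cases, a neighborhood of $x_0$ in $S(X)$ is bi-Lipschitz to a ball in $\R^k$. This will give (2).

Write $T_{x_0}X=\R^k\times C_0(Z)$, and let $\varphi$ be an exact strainer map for this splitting. By Lemma \ref{lem:extend} and \eqref{eq:max}, $\varphi$ is injective on $S(X)$ near $x_0$. By invariance of domain, Proposition \ref{prop:cone} applies. It remains to show that $C_0(L_t)$ and $C_0(Z)$ are homeomorphic, vertex to vertex, for small $t$.

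Rescale $X$ by $1/t$, and let $t\to0$. The rescaled maps $\varphi-\varphi(x_0)$ converge, up to sign, to the projection onto $\R^k$. Consider points converging to a point of $\{0\}\times Z$. By Lemma \ref{lem:extend}, the map $(\varphi,d_{x_0})$ has opposite $(k+1,\delta_0)$-strainers on balls of a fixed rescaled radius around these points. This has two consequences.

First, by (S1), the rescaled spaces $L_t$ converge to $Z$ and are uniformly locally contractible.

Second, these balls are manifolds by \eqref{eq:max}. By (S7), $T_{x_0}X$ is locally a homology manifold near $\{0\}\times Z$. By the K\"unneth formula, each component of $C_0(Z)-\{0\}\cong Z\times\R$ is a homology manifold. All its points are $1$-regular, so it is a manifold by (S5).

Thus the components of $Z\times\Sph^1$ are closed manifolds. So are those of $L_t\times\Sph^1$, by Lemma \ref{lem:double}. By (T2), for small $t$ there is a homeomorphism $L_t\times\Sph^1\to Z\times\Sph^1$ that almost preserves the second coordinate. It lifts to a homeomorphism $L_t\times\R\to Z\times\R$ that changes the second coordinate by a bounded amount. Adding the vertices gives the required homeomorphism of cones.
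\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Let $k_0$ be the third quantity. We have $\dim S(X)\le\dim_{\mathrm H}S(X)\le k_0$ by (S6). Theorem \ref{thm:all} gives $\dim S(X)\ge k_0$ and $\sup_x\dim S(T_xX)\ge k_0$.

Conversely, let $v\in S(T_xX)$ be $k$-regular with $k\ge1$. By (S5), no neighborhood of $v$ is a homology manifold. By (S7), $v$ is a limit of singular points of rescalings of $X$. These points are eventually $(k,\delta_0)$-regular. Proposition \ref{prop:interior} gives $\dim_{\mathrm H}S(X)\ge k$. Applying (S6) to $T_xX$, we conclude that $\dim S(T_xX)\le k_0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Wall points without product neighborhoods}

\begin{proof}[Proof of Theorem \ref{thm:ex}(1)]
Let $K$ be a compact nowhere dense set of positive measure in the interior of $D$, with $0\in K$. Let $\chi\ge0$ be a smooth function with zero set $K$ and with Hessian of norm at most $1$. Put
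\[
h_{12}=h_{13}=-|u|^2,\qquad h_{23}=-|u|^2+\chi(u).
\]
This is a flat concave binding of order $4$. As in the proof of Theorem \ref{thm:wall}(2), the singular points over $K$ have tangent space $\R^{n-1}\times T_4^1$. They are limits of singular points with tangent space $\R^{n-1}\times T_3^1$. So the local homology is not constant along the singular set near any of them, whereas it is constant along the singular set of $\R^{n-1}\times T_l^1$.
\end{proof}

\subsection{Insertion of a cusp}

Let $\Sigma$ be a closed Riemannian manifold that is $\CAT(1)$. Suppose it is the union of two closed $\pi$-convex domains $\Sigma_\pm$ with common boundary $N$. Give
\[
\Omega:=\{\,(a,b)\in\R^2\mid0\le b\le\max\{a,0\}^2\,\}
\]
its length metric. This space is $\CAT(0)$. Its lower and upper boundary curves $\gamma_-$ and $\gamma_+$ are complete geodesics, and their union $\Gamma$ is a tripod.

Glue $\R\times C_0(\Sigma_\pm)$ to $\Omega\times C_0(N)$, identifying $\R\times C_0(N)$ with $\gamma_\pm\times C_0(N)$. By Reshetnyak's theorem, the result $X(\Sigma)$ is a proper $\CAT(0)$ space. We regard $\Omega$ as the convex subset $\Omega\times\{0\}$, with origin $o$. Outside $\Omega$, the space $X(\Sigma)$ is a manifold. Since the tangent space of $\Omega$ at $o$ is a line, we have
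\[
T:=T_oX(\Sigma)=\R\times C_0(\Sigma).
\]

\begin{proof}[Proof of Theorem \ref{thm:ex}(2)]
Let $P$ be a smooth homology $(c-2)$-sphere that is not simply connected; these exist for $c\ge5$ \cite{K}. Let $\Sigma$ be the double of $P$ minus an open ball. Give it a reflection-invariant Riemannian metric, scaled so as to be $\CAT(1)$. By uniqueness of geodesics shorter than $\pi$, the two halves are $\pi$-convex.

Since $N$ is a sphere, $X(\Sigma)$ is a manifold outside $\Gamma$. Along $\Gamma$, each space of directions is a suspension of $P$ or of $\Sigma$, and so is homotopy equivalent to $\Sph^{c-1}$. By \cite[Theorem 1.1]{LN2}, $X(\Sigma)$ is a $c$-manifold. In particular, it is geodesically complete.

Put $X:=(X(\Sigma)\vee_oX(\Sigma))\times\R^k$. Its singular set is $\{o\}\times\R^k$. At each singular point, its tangent space is $(T\vee T)\times\R^k$.

Let $y\in(\Gamma-\{o\})\times\R^k$. Near $y$, the pair $(X,\Gamma\times\R^k)$ is homeomorphic to $(\R^{k+1}\times C_0(P'),\R^{k+1}\times\{0\})$, where $P'$ is $P$ or $\Sigma$. So arbitrarily small loops near $y$ are essential in the local complement of $\Gamma\times\R^k$. This set has Hausdorff codimension at least $4$. In Euclidean space, a generic translation moves any piecewise linear disk off such a set. Hence $y$ has no Euclidean bi-Lipschitz chart. This obstruction is due to Siebenmann and Sullivan \cite{SS}.

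Suppose that a neighborhood of a singular point is bi-Lipschitz to an open subset of $(T\vee T)\times\R^k$. The map preserves singular points. So it sends a small ball in one copy of $X(\Sigma)\times\R^k$ into one copy of $T\times\R^k$. The latter is a Riemannian manifold outside its axis $\R^{k+1}$. Therefore a neighborhood of a branch point of $\Gamma\times\R^k$ embeds into $\R^{k+1}$. This contradicts invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(3)]
Extremality of a closed set $E$ requires the following locally \cite[Definition 1.1]{F}. If $q\notin E$ and $d_q|_E$ has a local minimum at $p$, then every direction at $p$ makes an angle at least $\pi/2$ with some antipode of $q_p'$.

Let $\Sigma$ be the circle of length $4\pi$, divided into four arcs of length $\pi$. Let $\Sigma_+$ and $\Sigma_-$ be the two pairs of opposite arcs. Then $C_0(N)=T_4^1$.

Along $\Omega$, each space of directions of $X:=X(\Sigma)$ is a suspension of $\Sigma$, a suspension of a wedge of two circles, or a join of a circle with four points. None of these is contractible, so $X$ is geodesically complete.

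Near the points of $\Omega$ with $a<0$, the space $X$ is the manifold $\R\times C_0(\Sigma)$. The interior points of the cusp are wall points. Hence $S(X)=\Omega\cap\{a\ge0\}$.

For $q=(-\epsilon,0)\in\Omega$, the function $d_q|_{S(X)}$ attains its minimum at $o$. But $q_o'$ has a unique antipode, and this direction violates the condition above. So $S(X)$ is not extremal.
\end{proof}

\end{document}
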